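\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{Proof}[1][Proof]{\par\noindent{\it #1 -- }}{\qed\par\bigskip}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\inv}{\operatorname{inv}^+}
\newcommand{\nneg}{\operatorname{neg}}
\newcommand{\even}{\operatorname{even}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}

\title[Permutation tableaux and Bruhat intervals]
{Permutation tableaux, marked words, and Bruhat intervals in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli, Thibon and Williams wrote the $q$-enumeration of permutation tableaux
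of a fixed shape, in types $A$ and $B$, as an alternating sum of products of
$q$-integers. Their shapes index the Schubert cells of two families of
Grassmannians. We extend their formula to every Schubert cell of every partial
flag variety of classical type, that is, to all lower Bruhat intervals in types
$A$, $B$ and $D$. For the even orthogonal Grassmannian the coefficients
factor. This supplies the missing type $D$ formula and answers a question of
Sj\"ostrand. A second formula, with positive terms, holds for every Bruhat
interval of every Coxeter group. For $d$-step flags of classical type and rank
$n$, it can be evaluated in time $n^{O(d)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Postnikov~\cite{Po} attached to each cell of the totally nonnegative
Grassmannian a Le-diagram. This is a Young diagram filled with $0$'s and $1$'s,
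whose shape records the ambient Schubert cell and whose number of $1$'s is the
dimension. The Le-diagrams with a $1$ in each column are the permutation
tableaux of~\cite{SW}. Counted by shape, they enumerate permutations with given
weak excedances, and they describe the steady state of the partially asymmetric
exclusion process~\cite{CW1}.

Closed formulas for such counts go back to Ehrenborg and
Steingr\'{\i}msson~\cite{ES} for $q=1$, and to Williams~\cite{Wi} for
Le-diagrams. Novelli, Thibon and Williams~\cite[Theorem 4.2]{NTW} derived from
their noncommutative Hall-Littlewood functions a formula for permutation
tableaux. A shape with $k$ rows is encoded by a composition
$I=(i_1,\dots,i_k)$, and its polynomial is a sum of $2^{k-1}$ terms
$\pm q^{-a}[h_1]^{i_1}\cdots[h_k]^{i_k}$, however long the rows are. They
found a parallel formula in type $B$~\cite[Theorem 5.1]{NTW}. Later work added
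statistics in type $B$~\cite{CJW,CJK}, and boundary rates or a second species
to the exclusion process~\cite{CW2,CMW}.

The geometric problem makes sense for any flag variety. The nonnegative cells
in the Schubert cell of a Weyl group element $w$ are counted by
\begin{equation}\label{defF}
F_w(q)=\sum_{u\le w}q^{\ell(w)-\ell(u)},
\end{equation}
the reversed Poincar\'e polynomial of a Bruhat interval. This polynomial is a
product for smooth permutations~\cite{Ga} and a $q$-rook number for
permutations avoiding four patterns~\cite{Sj}. In general it satisfies a
recursion due to Oh and Richmond~\cite{OR}. But we know of no closed formula
even for the Le-diagrams of the even orthogonal Grassmannian. Sj\"ostrand
\cite{Sj} asked for the polynomial of the largest such shape, and Lam and
Williams~\cite{LW} determined its value at $q=1$.

We show here that the formula of~\cite{NTW} requires no hypothesis on $w$ in
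the classical types. We describe $w$ by a composition $I$ with $k$ parts
together with a signed permutation $\pi$ of size $k$. The analogue of the
polynomial of permutation tableaux is then
\begin{equation}\label{intro}
\PT_{\pi,I}(q)=\sum_h C_\pi(h)\,[h_1]^{i_1}\cdots[h_k]^{i_k}
\end{equation}
(Theorem~\ref{main}), and $F_w(q)$ is given by the same coefficients. The
number of terms is at most the $k$th Catalan number, and $C_\pi(h)$ is an
explicit signed enumeration of certain words. When $\pi$ is the identity, this
is Theorem 4.2 of~\cite{NTW}, term by term.

For the even orthogonal Grassmannian, the coefficients are products
(Theorem~\ref{thmD}). The new feature of type $D$ is that the sequence $h$ may
fall back to $1$ at any step. The answer to Sj\"ostrand's question is
Corollary~\ref{corSj}.

Finally we drop the restriction on the type. Theorem~\ref{thmCox} cuts any
Bruhat interval of any Coxeter group into blocks whose generating functions
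are given by a product formula. In the classical types, it computes $F_w(q)$ in
polynomial time for all flag varieties with a bounded number of steps, in
particular for all isotropic Grassmannians (Corollary~\ref{corpoly}).

These results extend the enumerative side of~\cite{NTW}. We do not know a
particle model having the new polynomials as its steady state.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and background}

\subsection{Signed permutations}

We write $[m]=1+q+\dots+q^{m-1}$. A \emph{signed permutation} of size $n$ is a
bijection $u$ of $\{\pm1,\dots,\pm n\}$ with $u(-p)=-u(p)$, written as the word
$(u_1,\dots,u_n)$, where $u_i=u(i)$. Let $\nneg(u)$ be its number of negative
entries. The symbol $W_n$ stands for the group $B_n$ of all signed
permutations, for its subgroup $D_n$ where $\nneg$ is even, or for $\SG_n$ (type
$A$). Types $B$ and $C$ have the same Weyl group. With the generators
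of~\cite[Chapter 8]{BB}, the length $\ell$ in types $A$ and $D$ is
\begin{equation}
\ell_D(u)=\#\{i<j\mid u_i>u_j\}+\#\{i<j\mid -u_i>u_j\},
\end{equation}
and in type $B$ it is $\ell_D(u)+\nneg(u)$.

A \emph{signed set} is a finite set of nonzero integers containing no pair
$\{p,-p\}$. For $x\ge0$, we have the signed set
\begin{equation}\label{defZ}
Z_x(u)=\{p\mid u(p)>x\}.
\end{equation}
Reading $u(p)$ for $p\in Z_0(u)$ from left to right, that is, by increasing $p$,
gives an ordinary permutation. Let $\inv(u)$ be its number of inversions. A pair
$i<j$ contributes to $\ell_D(u)$ what it contributes to $\inv(u)$, plus $1$ if
$u_j<0$. Hence
\begin{equation}\label{length}
\ell(u)=\nu(Z_0(u))+\inv(u),
\end{equation}
where $\nu(Z)$ is the sum of $|p|$ (type $B$) or of $|p|-1$ (type $D$) over the
negative $p\in Z$, and $\nu=0$ in type $A$.

\subsection{The Bruhat order in the classical types}

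For signed sets $Z$ and $T$, consider the following conditions.
\begin{itemize}
\item[(a)] For every integer $p$, the set $Z$ has at most as many elements
$\le p$ as $T$.
\item[(b)] If, for some $i\ge1$, both sets meet $\{p,-p\}$ for all
$1\le p\le i$ and they have equally many elements $<-i$, then their numbers of
negative elements have the same parity.
\end{itemize}
We write $Z\preceq T$ for (a) in types $A$ and $B$, and for (a) and (b) in type
$D$. The criteria of Ehresmann and Proctor then read as follows.

\begin{proposition}[{\cite[Theorems 2.1.5, 8.1.8, 8.2.8]{BB}}]\label{crit}
Let $w\in W_n$ and let $u$ be a signed permutation of size $n$. Then
$u\in W_n$ and $u\le w$ if and only if $Z_x(u)\preceq Z_x(w)$ for all $x\ge0$.
\end{proposition}

The case $x=0$ forces $u\in W_n$. Taking $p=-i$ and $p=i-1$, one sees that
condition (a) for all $x$ amounts to
\begin{equation}\label{tails}
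\#\{j\ge i\mid u_j<c\}\le\#\{j\ge i\mid w_j<c\}
\qquad(1\le i\le n,\ c\in\mathbb Z).
\end{equation}

\begin{lemma}\label{subsets}
If $Z'\subseteq Z$ and $Z\preceq T$, then $Z'\preceq T$.
\end{lemma}

\begin{Proof}
This is clear for (a). Suppose that $Z'$ and $T$ satisfy the hypothesis of (b)
for some $i$. Then $Z$ and $Z'$ agree on $[-i,i]$, since $Z$ is a signed set.
They also agree below $-i$, by (a) for $Z$. So $Z$ satisfies the same
hypothesis and has the same negative elements as $Z'$.
\end{Proof}

\subsection{Le-diagrams}

By a theorem of Rietsch, the cells of the totally nonnegative part of a partial
flag variety are indexed by the pairs $u\le w$ in which $w$ is a minimal coset
representative, and have dimension $\ell(w)-\ell(u)$. In the cominuscule cases
$w$ corresponds to a shape, and the elements $u\le w$ to the Le-diagrams of that
shape, with $\ell(w)-\ell(u)$ nonzero entries. We refer
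to~\cite[Sections 2--4]{LW}. Our proofs use only the Bruhat order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration by shape in the classical types}

\subsection{Shapes}

Let $\pi\in W_k$ and let $I=(i_1,\dots,i_k)$ be a composition of $n$. Put
$x_0=0$ and $x_j=i_1+\dots+i_j$. Define $w=w(\pi,I)\in W_n$ by replacing each
entry $\pm j$ of $\pi$ by $\pm x_j$, and then appending the unused positive
integers in increasing order.

Every element has this form, since $w=w(w,(1^n))$. For $w$ other than the
identity, a smaller $k$ is usually available. First delete the final fixed
points, which does not change $F_w$. Then let $k$ be least such that
$0<w_{k+1}<\dots<w_n$.

{\footnotesize
For example, $w((2,-3,1),(2,1,3))=(3,-6,2,1,4,5)$.
\par}

\medskip
We refine~\eqref{defF} by setting
\begin{equation}
F_{\pi,I}(q,y)=\sum_{u\le w}q^{\ell(w)-\ell(u)}\,y^{\#\{i>k\,\mid\,u_i=w_i\}},
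\qquad
\PT_{\pi,I}(q)=q^{k-n}F_{\pi,I}(q,0).
\end{equation}
If $\pi$ is the identity of $\SG_k$, then $w$ is the Grassmannian permutation
whose diagram has $i_j-1$ columns of length $k-j+1$. The equalities $u_i=w_i$
with $i>k$ correspond to the columns of the Le-diagram without a
$1$~\cite{Po}. So $\PT_{\pi,I}(q)$ is in this case the polynomial $\PT^A_I(q)$
of~\cite{NTW}.

\subsection{Marked words}

A \emph{marked word} is a sequence $z=(z_1,\dots,z_k)$ of nonzero integers with
$|z_i|\le2k$. One may regard $2j-1$ as a marked copy of the letter $2j$. We put
$z(\pm i)=\pm z_i$ and define $Z_x(z)$ by~\eqref{defZ}. Let $\even(z)$ be the
number of even entries of $z$. Its \emph{heights} are
\begin{equation}
h_j(z)=\#\{i\mid |z_i|<2j\}-j+1\qquad(1\le j\le k).
\end{equation}

Number the places $p\in Z_0(z)$ from $1$ to $k$ by increasing value of $z(p)$,
taking equal even letters from left to right and equal odd letters from right
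to left. This defines a signed permutation $\Std(z)$ with the same signs as
$z$.

We call $z$ \emph{admissible} for $\pi$ if $Z_{2j}(z)\preceq Z_j(\pi)$ for
$0\le j\le k$. We call it \emph{tight} if it is admissible and, for each
$j\ge1$ such that $z(p)\in\{2j,2j+1\}$ for some $p$, the largest such $p$
satisfies
\begin{equation}\label{tight}
Z_{2j}(z)\cup\{p\}\not\preceq Z_j(\pi).
\end{equation}

Let $\HH_k$ be the set of sequences $h=(h_1,\dots,h_k)$ of positive integers
with $h_k=1$ and $h_j\le h_{j+1}+1$. Its size is the $k$th Catalan number. For
$h\in\HH_k$, put
\begin{equation}\label{defC}
C_\pi(h)=\sum_z(-1)^{\even(z)}\,q^{\ell(\pi)-\ell(\Std(z))},
\end{equation}
the sum being over the tight marked words with heights $h$.

\begin{theorem}\label{main}
In each of the types $A$, $B$, $D$, for every $\pi\in W_k$ and every
composition $I$ with $k$ parts,
\begin{equation}\label{eqmain}
F_{\pi,I}(q,y)=\sum_{h\in\HH_k}C_\pi(h)
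\prod_{j=1}^k[h_j]\,\bigl(y+q[h_j]\bigr)^{i_j-1}.
\end{equation}
In particular, \eqref{intro} holds, and for $w=w(\pi,I)$,
\begin{equation}\label{eqLe}
F_w(q)=\sum_{h\in\HH_k}C_\pi(h)\prod_{j=1}^k[h_j]\,[h_j+1]^{i_j-1}.
\end{equation}
\end{theorem}

The functions $I\mapsto\prod_j[h_j+1]^{i_j-1}$ are distinct exponentials, hence
linearly independent. So~\eqref{eqLe} determines the $C_\pi(h)$, and no
expansion in such exponentials has fewer nonzero terms.

\subsection{First examples}

Let $\pi$ be the identity of $\SG_k$. Then $z$ is admissible if and only if
$0<z_i\le2i$ for all $i$. The letters $2j$ and $2j+1$ thus occur only in places
$p\ge j$, while~\eqref{tight} says $p\le j$. So the tight words are those with
$z_i\in\{1,2i\}$ for all $i$. For such a word,
\begin{equation}
h_j(z)=\#\{i\ge j\mid z_i=1\},\qquad
\ell(\Std(z))=\sum_{i\,:\,z_i=1}(i-1),
\end{equation}
and the heights are positive exactly when $z_k=1$. Let $J=(j_1,\dots,j_r)$ be
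the composition with partial sums $\{x_i\mid z_i=1\}$. The term of $z$
in~\eqref{intro} is
\begin{equation}
(-1/q)^{k-r}\,q^{-\sum_{i<k,\;z_i=1}i}\;[r]^{j_1}[r-1]^{j_2}\cdots[1]^{j_r},
\end{equation}
which is the term of $J$ in~\cite[Theorem 4.2]{NTW}.

\medskip
{\footnotesize
For $\pi=312$, the tight words with positive heights are $(1,1,1)$ and
$(3,2,1)$. Both standardize to $321$, and their heights are $(3,2,1)$ and
$(1,2,1)$. Hence
\begin{equation}
\PT_{312,I}(q)=q^{-1}\bigl([3]^{i_1}-1\bigr)[2]^{i_2}.
\end{equation}
With $I=(2,1,1)$ we have $w=4231$, and~\eqref{eqLe} gives
\begin{equation}
F_{4231}(q)=q^{-1}[2]\bigl([3][4]-[2]\bigr)=1+4q+6q^2+5q^3+3q^4+q^5.
\end{equation}
The coefficients for all $\pi\in\SG_3$ are listed in Section~\ref{tables}.
\par}

\subsection{Two lemmas}

\begin{lemma}\label{trunc}
Let $w=w(\pi,I)$, let $u$ be a signed permutation of size $n$, and put
$Y_j=Z_{x_j}(u)\cap[-k,k]$. Then $u\in W_n$ and $u\le w$ if and only if
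\begin{equation}
u_i\ge w_i\quad(k<i\le n)
\qquad\text{and}\qquad
Y_j\preceq Z_j(\pi)\quad(0\le j\le k).
\end{equation}
\end{lemma}

\begin{Proof}
If $u\le w$, then~\eqref{tails} with $c=w_i$ gives $u_i\ge w_i$ for $i>k$. So we
may assume these inequalities. Then neither $Z_x(u)$ nor $Z_x(w)$ has an element
$<-k$. Condition (a) holds for $p\ge k$, these being cases $i>k$
of~\eqref{tails}. If the hypothesis of (b) holds for some $i>k$, it holds for
$i=k$. Therefore $Z_x(u)\preceq Z_x(w)$ is equivalent to the same relation
between the intersections with $[-k,k]$.

For $x_j\le x<x_{j+1}$ we have $Z_x(w)\cap[-k,k]=Z_j(\pi)$, whereas $Z_x(u)$
decreases with $x$. By Lemma~\ref{subsets}, it is enough to test $x=x_j$.
\end{Proof}

Put $[m]^*=q^{1-m}[m]$. For finite sets of integers, let $\langle U,V\rangle$ be
the number of pairs $(p,p')\in U\times V$ with $p>p'$; we write $p$ for $\{p\}$.
Consider the vector space with basis $e_Z$, where $Z$ runs over the subsets of a
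finite set of integers. Define an operator $L$ and a second basis $f_V$ by
\begin{equation}\label{defL}
Le_Z=\sum_{p\in Z}q^{-\langle p,Z\rangle}e_{Z\setminus p}-[\,|Z|\,]^*e_Z,
\qquad
e_Z=\sum_{V\subseteq Z}q^{\langle V,Z\setminus V\rangle}f_V.
\end{equation}

\begin{lemma}\label{diag}
We have $Lf_V=-[\,|V|\,]^*f_V$, and
\begin{equation}\label{inverse}
f_V=\sum_{Z\subseteq V}(-1)^{|V\setminus Z|}\,
q^{\binom{|V\setminus Z|}{2}+\langle Z,V\setminus Z\rangle}\,e_Z.
\end{equation}
\end{lemma}

\begin{Proof}
For $V\subseteq Z$ and $p\in Z\setminus V$, we have
$\langle p,Z\rangle+\langle V,p\rangle=|V|+\langle p,Z\setminus V\rangle$. So the
coefficient of $f_V$ in $Le_Z$ is its coefficient in $e_Z$ multiplied by
\[
q^{-|V|}[\,|Z|-|V|\,]^*-[\,|Z|\,]^*=-[\,|V|\,]^*.
\]
This proves the first assertion. Next let $U\subseteq V$ and
$m=|V\setminus U|$. For $U\subseteq Z\subseteq V$,
\[
\langle Z,V\setminus Z\rangle+\langle U,Z\setminus U\rangle
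=\langle U,V\setminus U\rangle+\langle Z\setminus U,V\setminus Z\rangle.
\]
Hence the coefficient of $f_U$ on the right of~\eqref{inverse} is
\[
q^{\langle U,V\setminus U\rangle}\sum_{s=0}^m(-1)^sq^{\binom s2}
\genfrac{[}{]}{0pt}{}{m}{s}_q.
\]
By the $q$-binomial theorem, this is $1$ if $m=0$ and $0$ otherwise.
\end{Proof}

\subsection{Proof of Theorem~\ref{main}}

Fix a signed set $Y_0\subseteq[-k,k]$ of size $k$ with $Y_0\preceq Z_0(\pi)$.
We build the elements $u\le w$ with $Z_0(u)=Y_0\cup\{k+1,\dots,n\}$ by writing
$1,2,\dots,n$ in turn in these places. By Lemma~\ref{trunc} there are two
constraints. A place $i>k$ may receive $x$ only if $w_i\le x$. And just after
$x_j$ is written, the set $Y_j$ of vacant places of $Y_0$ must satisfy
$Y_j\preceq Z_j(\pi)$.

Give a step the weight $q^{-m}$, where $m$ is the number of vacant places to the
left of the chosen one. Multiply it by $y$ if a place $i>k$ receives $w_i$. The
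powers of $q$ have product $q^{-\inv(u)}$.

Suppose that we are about to write $x$, with $x_{j-1}<x\le x_j$, and that $Z$
is the set of vacant places of $Y_0$. Put $c=k-j+1$. The places $i>k$ with
$w_i<x$ are the first $x-j$ places after $k$, and they include all the
$x-1-k+|Z|$ occupied ones. So $c-|Z|$ of them are vacant, and these have total
weight
\[
q^{-|Z|}[\,c-|Z|\,]^*=[c]^*-[\,|Z|\,]^*.
\]
If $x<x_j$, the place with $w_i=x$ is also available, with weight $yq^{-c}$.
The remaining choices are the places $p\in Z$, with weight
$q^{-\langle p,Z\rangle}$. Thus the step acts on $e_Z$ as $L+[c]^*$ if $x=x_j$,
and as $L+[c]^*+yq^{-c}$ otherwise.

Let $V\subseteq Y_{j-1}$ and $h=c-|V|$. We have $h\ge0$, because
$|Y_{j-1}|\le|Z_{j-1}(\pi)|=c$. By Lemma~\ref{diag}, the two operators multiply
$f_V$ by $q^{1-c}[h]$ and by $q^{-c}(y+q[h])$. So the $i_j$ steps
$x_{j-1}<x\le x_j$ together multiply $f_V$ by
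\begin{equation}\label{eigen}
q^{-(k-j)-(k-j+1)(i_j-1)}\,[h]\,(y+q[h])^{i_j-1}.
\end{equation}
Directly from the definition of $w$,
\[
\ell(w)=\ell(\pi)+\sum_j(k-j+1)(i_j-1).
\]
The product over $j$ of the leading powers of $q$ in~\eqref{eigen} is therefore
$q^{\ell(\pi)-\ell(w)-\binom k2}$.

For each $j$, expand $e_{Y_{j-1}}$ on the $f_{V_j}$ by~\eqref{defL},
apply~\eqref{eigen}, return to the $e_{Y_j}$ by~\eqref{inverse}, and keep the
terms with $Y_j\preceq Z_j(\pi)$. We obtain a sum over chains
\[
Y_0\supseteq V_1\supseteq Y_1\supseteq\dots\supseteq V_k\supseteq Y_k=\emptyset.
\]
Encode a chain by the marked word with $z(p)=2j-1$ on $Y_{j-1}\setminus V_j$ and
$z(p)=2j$ on $V_j\setminus Y_j$. As $Y_0$ varies, this is a bijection onto the
admissible words, and $k-j+1-|V_j|=h_j(z)$.

The changes of basis contribute the sign $(-1)^{\even(z)}$ and the exponent
\[
\sum_j\Bigl(\langle V_j,Y_{j-1}\setminus V_j\rangle
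+\langle Y_j,V_j\setminus Y_j\rangle+\tbinom{|V_j\setminus Y_j|}{2}\Bigr).
\]
This counts the pairs $p'<p$ in $Y_0$ such that $z(p')<z(p)$ or $z(p')=z(p)$
is even. It is therefore equal to $\binom k2-\inv(\Std(z))$. Multiplying by
$q^{\ell(w)-\nu(Y_0)}$ and applying~\eqref{length} to $u$ and to $\Std(z)$, we
get
\begin{equation}\label{alladm}
F_{\pi,I}(q,y)=\sum_{z}(-1)^{\even(z)}
q^{\ell(\pi)-\ell(\Std(z))}\prod_{j=1}^k[h_j(z)]\bigl(y+q[h_j(z)]\bigr)^{i_j-1},
\end{equation}
where $z$ runs over the admissible words.

It remains to cancel the words which are not tight. For such a word, take the
least $j$ for which~\eqref{tight} fails, and the corresponding $p$. Since
$Z_k(\pi)$ is empty, $j<k$. Switch $z(p)$ between $2j$ and $2j+1$. Among the
sets $Z_x(z)$, only $Z_{2j}(z)$ changes, by gaining or losing $p$. By
Lemma~\ref{subsets} the new word is admissible. It leads to the same $j$ and
$p$, so that we have an involution.

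The heights are unchanged. So is $\Std(z)$, because $p$ is numbered last among
the letters $2j$ in one word, and first among the letters $2j+1$ in the other.
The parity of $\even(z)$ changes. Hence only the tight words remain
in~\eqref{alladm}. Those having a zero height contribute nothing, and the
heights of the others lie in $\HH_k$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Le-diagrams and enumeration formulas in type D}

The Schubert cells of the even orthogonal Grassmannian are indexed by the
increasing elements of $D_n$. Apart from final fixed points, these are the
$w(\pi,I)$ with $\pi=(-k,\dots,-2,-1)$ and $k$ even. The corresponding shifted
shape has parts $x_k-1>\dots>x_1-1\ge0$. Define
\begin{equation}
\theta(g,h)=(1+q^{-h})\,\delta_{g,h+1}-q^{-h}\,\delta_{g,h}-\delta_{g,1}.
\end{equation}

\begin{theorem}\label{thmD}
In type $D$, for $\pi=(-k,\dots,-1)$ with $k$ even, we have
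$C_\pi(h)=\prod_{j=1}^k\theta(h_j,h_{j+1})$, where $h_{k+1}=0$. Thus the
Le-diagrams of the shape encoded by $I$ are enumerated by
\begin{equation}\label{eqD}
F_w(q)=\sum_{h\in\HH_k}\ \prod_{j=1}^k
\theta(h_j,h_{j+1})\,[h_j]\,[h_j+1]^{i_j-1}.
\end{equation}
\end{theorem}

The nonzero terms are those with $h_j\in\{1,h_{j+1},h_{j+1}+1\}$ for all $j$.

\medskip
{\footnotesize
For example, the shape $(3,2)$ has $I=(3,1)$. The sequences $h=(2,1)$ and
$h=(1,1)$ give
\begin{equation}
(1+q^{-1})\bigl([2][3]^2-[2]^2\bigr)=1+5q+9q^2+8q^3+4q^4+q^5.
\end{equation}
\par}

We first count in type $B$ with an extra parameter, and then remove the elements
which violate the parity condition.

\subsection{Type B with a parameter}

For a word $\tau$ of length $n$ in two letters $a$ and $b$, let $w_\tau$ be the
increasing signed permutation containing $j$ if $\tau_j=a$, and $-j$ if
$\tau_j=b$. Its length $\ell_D$ is $\sum_{\tau_j=b}(j-1)$. For $w=w_\tau$,
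condition~\eqref{tails} is equivalent to $u_i\ge w_i$ for all $i$. Let $U(\tau)$
be the set of such signed permutations $u$, and put
\begin{equation}
G_t(\tau)=\sum_{u\in U(\tau)}q^{\ell_D(w)-\ell_D(u)}\,t^{\nneg(w)-\nneg(u)}.
\end{equation}
On a vector space with basis $\ee_0,\ee_1,\dots$, define a linear form by
$\varphi(\ee_h)=1$ and two operators by
\begin{equation}
X_a\ee_h=[h+1]\,\ee_h,\qquad
X_b\ee_h=(t+q^{-h})[h+1]\,\ee_{h+1}-q^{-h}[h]\,\ee_h.
\end{equation}
Write $X_\tau=X_{\tau_1}\cdots X_{\tau_n}$.

The next lemma is essentially known. Its recurrences are a form of the matrix
ansatz of~\cite{CJW}, and for $t=q$, replacing $X_b$ by $(X_b-1)/q$ gives the
formula of~\cite[Theorem 5.1]{NTW}. We need it in terms of signed permutations.

\begin{lemma}\label{lemB}
For every word $\tau$, we have $G_t(\tau)=\varphi(X_\tau\ee_0)$.
\end{lemma}

\begin{Proof}
Let $u\in U(\tau)$ and suppose that $u_i=w_i=c$. All later entries of $u$ exceed
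$c$. So the pairs involving place $i$ contribute to $\ell_D(u)$ the number
\[
\#\{x\mid 0<|x|\le n,\ x>c,\ x\ne-c\}-(n-i),
\]
and they contribute the same to $\ell_D(w)$. Deleting this entry and
standardizing is therefore a weight-preserving bijection from
$\{u\in U(\tau)\mid u_i=w_i\}$ onto $U(\tau')$, where $\tau'$ is $\tau$ without
its $|c|$th letter. We deduce
\begin{align*}
G_t(\tau a)&=G_t(\tau),\\
G_t(b\tau)&=t\,G_t(a\tau)+G_t(\tau),\\
G_t(\sigma ab\tau)&=q\,G_t(\sigma ba\tau)+G_t(\sigma a\tau)+G_t(\sigma b\tau)
-G_t(\sigma\tau).
\end{align*}
In the first line, the last entry of $u$ is forced. In the second, $w_{a\tau}$
arises from $w_{b\tau}$ by raising $-1$ to $1$. In the third,
$w_{\sigma ba\tau}$ arises from $w_{\sigma ab\tau}$ by raising $j$ to $j+1$ and
$-j-1$ to $-j$, where $j=|\sigma|+1$. In both cases the elements $u$ which are
lost are those agreeing with the old $w$ in a modified place, and we count them
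by inclusion-exclusion.

Together with $G_t(\emptyset)=1$, these rules determine $G_t$, by induction on
the length of the word plus the sum of the positions of its $b$'s. They hold
for $\varphi(X_\tau\ee_0)$ as well, since
\[
X_a\ee_0=\ee_0,\qquad
\varphi X_b=t\,\varphi X_a+\varphi,\qquad
X_aX_b=qX_bX_a+X_a+X_b-1,
\]
as one checks on $\ee_h$ using $[h+1]=1+q[h]=[h]+q^h$.
\end{Proof}

\subsection{Cuts}

Let $w=w_\tau$ and $u\in U(\tau)$. An integer $1\le x<n$ is a \emph{cut} of the
pair $(\tau,u)$ if the entries of absolute value $\le x$ occupy the same places
in $u$ and in $w$. Write $\tau=\sigma\rho$ with $|\sigma|=x$. These small
entries of $u$ form an element of $U(\sigma)$, and the others standardize to an
element of $U(\rho)$. Every element of $U(\sigma)\times U(\rho)$ arises once in
this way.

The weights multiply. Indeed, a large entry followed by a small one contributes
$1$ to $\ell_D$. A small entry followed by a large one contributes $0$, since the
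large one is then positive in $w$, hence in $u$. So the mixed pairs contribute
equally to $\ell_D(u)$ and $\ell_D(w)$.

Splitting at all cuts gives a unique factorization of $(\tau,u)$ into pairs
without cuts. We call such a factor \emph{even} or \emph{odd} according to the
parity of $\nneg(w)-\nneg(u)$ on it.

\begin{lemma}\label{lemD}
Let $w=w_\tau\in D_n$. A signed permutation $u$ lies in $D_n$ and satisfies
$u\le w$ if and only if $u\in U(\tau)$ and all factors of $(\tau,u)$ are even.
\end{lemma}

\begin{Proof}
Condition (a) of Proposition~\ref{crit} says that $u\in U(\tau)$. Assume this.
For $x=0$, condition (b) says that $\nneg(u)\equiv\nneg(w)\pmod 2$.

Let $1\le x<n$, and let $w_1,\dots,w_m$ be the entries of $w$ smaller than $-x$.
Then $|w_{m+1}|\le x$. The negative elements of $Z_x(w)$ are $-1,\dots,-m$, and
they include those of $Z_x(u)$. If $m=0$, the conclusion of (b) is automatic. If
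$m\ge1$, the hypothesis of (b) for $i$ means that $i\le m$, that $|u_j|>x$ for
$j\le i$, and that $u_j<-x$ for $i<j\le m$. It holds for some $i$ exactly when
$|u_j|>x$ for all $j\le m$. Since $w_j>x$ implies $u_j>x$, this means that $x$
is a cut.

So (b) requires that $u$ and $w$ have equally many entries $<-x$ modulo $2$, for
$x=0$ and for every cut $x$. This says that all factors are even.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{thmD}]
We use series in the noncommuting letters $a$ and $b$, and give a pair
$(\tau,u)$ the weight $q^{\ell_D(w_\tau)-\ell_D(u)}\tau$. Let $P^+$ and $P^-$ be
the series of the even and of the odd nonempty pairs without cuts. By unique
factorization,
\[
\mathcal G_{\pm1}:=\sum_\tau G_{\pm1}(\tau)\,\tau=(1-P^+\mp P^-)^{-1}.
\]
Put $\mathcal D=(1-P^+)^{-1}=\sum_\tau D(\tau)\,\tau$. By Lemma~\ref{lemD},
$D(\tau)=F_{w_\tau}(q)$ whenever $w_\tau\in D_n$.

For $t=-1$ we have $X_b\ee_0=0$, so that $\mathcal G_{-1}=(1-a)^{-1}$ by
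Lemma~\ref{lemB}. Hence $2\mathcal D^{-1}=\mathcal G_1^{-1}+1-a$, that is,
\[
2\mathcal G_1=\mathcal D+\mathcal G_1(1-a)\mathcal D.
\]
From now on take $t=1$. Since $G_1(\sigma a)=G_1(\sigma)$ and $X_b\ee_0=2\ee_1$,
we have $\mathcal G_1(1-a)=1+2\sum_\sigma\varphi(X_\sigma\ee_1)\,\sigma b$.
Therefore
\begin{equation}\label{recD}
\varphi(X_\tau\ee_0)=D(\tau)+\sum_{\tau=\sigma b\rho}\varphi(X_\sigma\ee_1)\,D(\rho),
\end{equation}
and this determines $D$ by induction on the length.

Let $X'_a=X_a$ and $X'_b=X_b-\ee_1\varphi$. Replacing the factors one at a time
gives
\[
X_\tau=X'_\tau+\sum_{\tau=\sigma b\rho}X_\sigma\,\ee_1\varphi\,X'_\rho.
\]
So $\varphi(X'_\tau\ee_0)$ satisfies~\eqref{recD}, and
\begin{equation}\label{prodD}
D(\tau)=\varphi(X'_\tau\ee_0).
\end{equation}
Finally $X'_b\ee_h=\sum_{g\ge1}\theta(g,h)[g]\,\ee_g$. Expanding~\eqref{prodD}
for $\tau=a^{i_1-1}b\cdots a^{i_k-1}b$ gives~\eqref{eqD}. The value of
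$C_\pi(h)$ follows from the uniqueness of the coefficients in~\eqref{eqLe}.
\end{Proof}

\begin{corollary}\label{corSj}
Let $w$ be the longest increasing element of $D_n$, $n\ge2$. Then
\begin{equation}
F_w(q)=\sum_{h\in\HH_n}\ \prod_{j=1}^n\theta(h_j,h_{j+1})\,[h_j]
\qquad(h_{n+1}=0),
\end{equation}
and the Poincar\'e polynomial of the interval below $w$ is
$q^{\binom n2}F_w(1/q)$.
\end{corollary}

\begin{Proof}
The word of $w$ is $b^n$ for even $n$ and $ab^{n-1}$ for odd $n$. Since
$\varphi X'_b=\varphi X'_a$, formula~\eqref{prodD} gives
$\varphi((X'_b)^n\ee_0)$ in both cases.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bruhat intervals in arbitrary Coxeter groups}

In Theorem~\ref{main}, the last increasing run of $w$ enters only through
exponents. An interior run cannot be treated in this way.

\medskip
{\footnotesize
For example, let $w=(n,2,3,\dots,n-1,1)$. Then $u\le w$ if and only if, for each
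$j$, at most one of $u_1,\dots,u_j$ exceeds $j$. There are $3^{m-2}$
indecomposable permutations of size $m\ge2$ with this property. So the numbers
$F_w(1)$ have the generating series $(1-3x)/(1-4x+2x^2)$ and grow like
$(2+\sqrt2)^n$. They are not a linear combination of $n$th powers of integers.
\par}

\medskip
We now give a formula of another kind, which treats all runs alike and is
independent of the type. It is modelled on the encoding of permutations by
weighted Motzkin paths~\cite{FZ}, and on the factorization of a Markov field
along a junction tree~\cite{LS}.

\subsection{Parabolic subgroups}

Let $(W,S)$ be a Coxeter system with $S$ finite. For $A\subseteq W$, put
$N(A)=\sum_{u\in A}q^{\ell(u)}$. For $J\subseteq S$, let ${}^Ju$ be the shortest
element of $W_Ju$. We use three standard facts.

\begin{itemize}
\item[(F1)] If $u\le w$ and $s\in S$, then $\min(u,us)\le\min(w,ws)$ and
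$\max(u,us)\le\max(w,ws)$ \cite[Proposition 2.2.7]{BB}.
\item[(F2)] The map $u\mapsto{}^Ju$ preserves the order. If
$J_1\cap\dots\cap J_r=\emptyset$, then $u\le w$ if and only if
${}^{J_i}u\le{}^{J_i}w$ for all $i$ \cite[Proposition 2.5.1, Theorem 2.6.1]{BB}.
\item[(F3)] Let $c$ be the shortest element of a double coset $C=W_JcW_R$, and
let $H=J\cap cRc^{-1}$. Each $u\in C$ is uniquely $gcg'$, with $g\in W_J$
shortest in $gW_H$ and $g'\in W_R$, and the lengths add
\cite[Corollary 2.8]{BKPST}.
\end{itemize}
In particular,
\begin{equation}\label{NC}
N(C)=q^{\ell(c)}\,\frac{N(W_J)\,N(W_R)}{N(W_H)}.
\end{equation}
When $W_J$ is finite, $N(W_J)$ is the product of the $q$-integers of its degrees.

\begin{lemma}\label{indep}
Let $J=J^+\sqcup J^-$ and $R=R^+\sqcup R^-$, where $J^+$ commutes elementwise
with $J^-$, and $R^+$ with $R^-$. Let $A^+$ and $A^-$ be subsets of
$C=W_JcW_R$ such that $W_{J^\pm}A^\pm W_{R^\pm}=A^\pm$. Then
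\begin{equation}
N(A^+\cap A^-)\,N(C)=N(A^+)\,N(A^-).
\end{equation}
\end{lemma}

\begin{Proof}
In (F3), write $g=g_+g_-$ and $g'=g'_+g'_-$. Here $g_\pm$ runs over the shortest
representatives of $W_{J^\pm}/W_{H\cap J^\pm}$ and $g'_\pm$ over $W_{R^\pm}$.
The four factors vary independently, and their lengths add. Membership in $A^+$
depends only on $(g_-,g'_-)$, and membership in $A^-$ only on $(g_+,g'_+)$. So
both sides are the product of the same four sums and of $q^{2\ell(c)}$.
\end{Proof}

\subsection{Histories}

Fix $v\le w$ in $W$. For $K\subseteq S$, put $J=S\setminus K$ and
\begin{equation}
R(K)=\{s\in S\mid vs>v\ \text{and}\ wsw^{-1}\in W_J\}.
\end{equation}
A \emph{$K$-class} is a double coset $W_JuW_{R(K)}$. If $K\subseteq K'$, each
$K'$-class lies in one $K$-class. Call $u$ \emph{$K$-allowed} if
${}^Jv\le{}^Ju\le{}^Jw$.

\begin{lemma}\label{allowed}
The $K$-allowed elements form a union of $K$-classes.
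\end{lemma}

\begin{Proof}
Let $u$ be allowed and $s\in R(K)$. We must show that $us$ is allowed.

The element $w'=\max(w,ws)$ lies in $W_Jw$, so ${}^Ju\le w'$. By (F1),
$({}^Ju)s\le w'$, and (F2) gives ${}^J(us)\le{}^Jw$.

Next, $v'={}^Jv$ is a right factor of a reduced word of $v$, so $vs>v$ implies
$v's>v'$. Since $v'\le u$, (F1) gives $v'\le us$, and hence $v'\le{}^J(us)$.
\end{Proof}

Choose a \emph{tree decomposition} of the Coxeter graph. This is a finite tree
$\TT$ with a set $K_\alpha\subseteq S$ at each vertex, subject to two conditions.
Each generator, and each pair of noncommuting generators, lies in some
$K_\alpha$. The vertices whose sets contain a given generator form a subtree.
For an irreducible finite group of rank at least $2$, the $K_\alpha$ may be
taken to be the edges of the Coxeter graph.

A \emph{history} assigns to each vertex $\alpha$ an allowed $K_\alpha$-class
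$C_\alpha$, in such a way that for each edge $\alpha\beta$ of $\TT$, the classes
$C_\alpha$ and $C_\beta$ lie in the same $(K_\alpha\cap K_\beta)$-class
$C_{\alpha\beta}$.

\begin{theorem}\label{thmCox}
For every interval $[v,w]$ of every Coxeter group,
\begin{equation}\label{eqCox}
\sum_{v\le u\le w}q^{\ell(u)}
=\sum_{\text{\rm histories}}\
\frac{\prod_\alpha N(C_\alpha)}{\prod_{\alpha\beta}N(C_{\alpha\beta})},
\end{equation}
where the products are over the vertices and the edges of $\TT$, and each factor
is given by~\eqref{NC}. The term of a history is $N(\bigcap_\alpha C_\alpha)$,
a polynomial with nonnegative coefficients.
\end{theorem}

\begin{Proof}
The $K_\alpha$ cover $S$. By (F2) and Lemma~\ref{allowed}, the interval is the
disjoint union of the sets $\bigcap_\alpha C_\alpha$ over all histories. So it
suffices to prove, for each history and each subtree $\TT'$, that
\begin{equation}\label{subtree}
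N\Bigl(\bigcap_{\alpha\in\TT'}C_\alpha\Bigr)
=\frac{\prod_{\alpha\in\TT'}N(C_\alpha)}
{\prod_{\alpha\beta\in\TT'}N(C_{\alpha\beta})}.
\end{equation}
This is clear for one vertex. Suppose it holds for $\TT'$, and add a new vertex
$\alpha$ adjacent to $\beta\in\TT'$. Put $K=K_\alpha\cap K_\beta$.

Removing the edge $\alpha\beta$ separates $\TT$ into two parts. Let $J^+$ be the
set of generators outside $K$ occurring on the side of $\alpha$, and define
$J^-$ likewise for $\beta$. By the definition of a tree decomposition,
$S\setminus K=J^+\sqcup J^-$, and these two sets commute. Let
\[
R^\pm=\{s\in R(K)\mid wsw^{-1}\in W_{J^\pm}\}.
\]
A reflection in $W_{J^+}\times W_{J^-}$ lies in one of the factors, so
$R(K)=R^+\sqcup R^-$. The sets $R^+$ and $R^-$ commute, since their conjugates by
$w$ do.

For $\gamma\in\TT'$, the set $K_\gamma$ is disjoint from $J^+$, whence
$R^+\subseteq R(K_\gamma)$. Thus $A^+=\bigcap_{\gamma\in\TT'}C_\gamma$ satisfies
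$W_{J^+}A^+W_{R^+}=A^+$. In the same way $A^-=C_\alpha$ satisfies
$W_{J^-}A^-W_{R^-}=A^-$. Both sets lie in $C_{\alpha\beta}$, and
Lemma~\ref{indep} gives~\eqref{subtree} for the larger subtree.
\end{Proof}

{\footnotesize
For example, let $v$ be the identity and $w=3412=s_2s_1s_3s_2$, with the sets
$\{s_1,s_2\}$ and $\{s_2,s_3\}$. There are three $\{s_2\}$-classes, with shortest
elements $1$, $s_2$ and $w$. The middle one contains three allowed
$\{s_1,s_2\}$-classes, with shortest elements $s_2$, $s_1s_2$, $s_2s_3$, and
symmetrically three allowed $\{s_2,s_3\}$-classes. Formula~\eqref{eqCox} reads
\begin{equation}
\frac{([2]^2)^2}{[2]^2}+\frac{\bigl((q+2q^2)[2]^2\bigr)^2}{q[2]^4}
+\frac{(q^4[2])^2}{q^4[2]^2}=1+3q+5q^2+4q^3+q^4.
\end{equation}
\par}

\subsection{Flags with a bounded number of steps}

\begin{corollary}\label{corpoly}
Let $v\le w$ in $\SG_n$, $B_n$ or $D_n$, and suppose that all right descents of
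$v$ and $w$ lie in a set of $d\ge1$ generators. Then the
polynomial~\eqref{eqCox} can be computed in $n^{O(d)}$ bit operations. In
particular, this holds for $F_w(q)$ for every Schubert cell of a $d$-step flag
variety of classical type.
\end{corollary}

\begin{Proof}
We may assume $n\ge4$ and take the edges of the Coxeter graph as the $K_\alpha$.
Let $|K|\le2$ and $J=S\setminus K$. Then $W_J$ is the stabilizer of the sum of
the fundamental weights indexed by $K$. Regard this vector as an odd function
$f$ on $\{\pm1,\dots,\pm n\}$. The fundamental weights may be taken among
\[
(0,\dots,0,1,\dots,1),\qquad\tfrac12(1,1,\dots,1),\qquad\tfrac12(-1,1,\dots,1).
\]
So $f$ changes value at most six times between $-n$ and $n$. The coset $W_Ju$
is encoded by the word $f(u_1)\cdots f(u_n)$, on at most seven letters.

For the adjacent transposition $s_i$, we have $ws_iw^{-1}\in W_J$ if and only if
$f(w_i)=f(w_{i+1})$. Since $w$ has at most $d+1$ increasing runs, $R(K)$
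contains all but at most $d+6(d+1)$ of $s_1,\dots,s_{n-1}$. A $K$-class is
therefore determined by the multiplicities of seven letters in $O(d)$ blocks of
places. There are $n^{O(d)}$ such tables. For each of them we can find in
polynomial time a representative, if there is one, reduce it to the shortest
element of its class, test whether it is allowed, and evaluate~\eqref{NC}.

Now root $\TT$ and sum~\eqref{eqCox} from the leaves to the root, storing one
partial sum for each class at each vertex and edge. By~\eqref{subtree}, each
partial sum is $N(A)$ for some subset $A$ of the group. It has degree at most
$n^2$ and coefficients at most $2^nn!$. The bound follows.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}\label{tables}

The first table gives $C_\pi(h)$ for $\pi\in\SG_3$, a dot standing for $0$. Its
first row is the formula of~\cite{NTW} for shapes with three rows.

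\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|}
\hline
\pi\backslash h & 321 & 221 & 121 & 211 & 111\\
\hline\hline
123 & q^{-3} & -q^{-3} & . & -q^{-2} & q^{-2}\\
132 & q^{-2} & -q^{-2} & . & . & .\\
213 & q^{-2} & . & -q^{-2} & -q^{-2}[2] & q^{-2}[2]\\
231 & q^{-1} & . & . & -q^{-1} & .\\
312 & q^{-1} & . & -q^{-1} & . & .\\
321 & 1 & . & . & . & .\\
\hline
\end{array}
\end{equation}

The second table lists the coefficients of the polynomials of
Corollary~\ref{corSj}, by increasing degree. The totals count the atomic
preference functions of~\cite{LW}.

\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||l|r|}
\hline
n & F_w(q) & F_w(1)\\
\hline\hline
2 & 1,\ 1 & 2\\
3 & 1,\ 3,\ 3,\ 1 & 8\\
4 & 1,\ 6,\ 13,\ 14,\ 9,\ 4,\ 1 & 48\\
5 & 1,\ 10,\ 35,\ 66,\ 81,\ 73,\ 52,\ 30,\ 14,\ 5,\ 1 & 368\\
\hline
\end{array}
\end{equation}

\end{document}
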